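\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[Symmetry for general singular nonlinearities]{Symmetry of solutions of semilinear elliptic equations with general singular nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study positive solutions of $-\Delta u=g(u)$ that vanish on the boundary of a bounded $C^2$ domain, convex and symmetric in one direction. For $g$ locally Lipschitz in the open half-line $(0,\infty)$, we prove symmetry and strict monotonicity as soon as one of $g^+$, $g^-$ is integrable near zero, and also for a class of nonlinearities for which neither is. No monotonicity, one-sided Lipschitz bound or growth condition at zero is needed, and the energy may be infinite. In a ball, every solution is radial if $g$ is just continuous and nonnegative in $(0,\infty)$.
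\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the symmetry and the monotonicity of the solutions to
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=g(u) & \text{in $\Omega$,}\\
u>0 & \text{in $\Omega$,}\\
u=0 & \text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^2$, the function $g$ is continuous in $(0,\infty)$, and $u\in C(\overline\Omega)$ satisfies the equation in the sense of distributions. We set
\[
\Gamma(s)=\int_s^1 g(\tau)\,d\tau ,
\]
and we ask for \emph{any one} of the following conditions.
\begin{itemize}
\item[$(H_0)$] At least one of $g^+$ and $g^-$ is integrable in $(0,1)$.
\item[$(H_1)$] $\Gamma(s)$ has a finite limit as $s\to0^+$.
\item[$(H_2)$] $\Gamma(s)\to+\infty$ as $s\to0^+$, and there is $C_0$ such that $\Gamma(s')\le C_0\Gamma(s)$ whenever $0<s\le s'$ and $s'$ is small.
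\end{itemize}
Condition $(H_0)$ only says that $\int_0^1g$ makes sense in $[-\infty,+\infty]$. It holds if $g$ is bounded from below, or from above, near zero. The other two conditions allow both $g^+$ and $g^-$ to be non-integrable. For instance $g(s)=s^{-\gamma}\big(1+A\sin (s^{-\beta})\big)$ is admissible for all $\gamma,\beta>0$ and all $A\in\R$.

The model case is $g(s)=s^{-\gamma}+f(s)$, whose study goes back to \cite{CRT}. For $\gamma\ge3$ its solutions are in general not in $H^1_0(\Omega)$, see \cite{LM}. Canino, Grandinetti and Sciunzi \cite{CGS} extended to this case the symmetry theorem of \cite{GNN,BN}, for strictly convex domains and for $f$ positive, non-decreasing and locally Lipschitz in $[0,\infty)$. Canino, Montoro and Sciunzi \cite{CMS} removed the sign and the monotonicity of $f$, as well as the strictness of the convexity. Related results are in \cite{Tr,CES,ES}. To our knowledge, the weakest condition at zero in this line of work is that of Esposito, Farina and Sciunzi \cite{EFS}, which for \eqref{problem} reads
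\begin{equation}\label{onesided}
g(s')-g(s)\le C\,(s'-s)\qquad\text{for } 0<s\le s'\le \max u .
\end{equation}
Some of these papers also allow a dependence on $x$, or interior singularities, which we do not consider. Condition \eqref{onesided} forces $g$ to be bounded from below near zero, so it implies $(H_0)$. It already fails for $s^{-\gamma}+\sqrt s\,\sin(s^{-\beta})$ with $\beta$ large, and for $s^{-\gamma}(2+\sin(1/s))$.

A second line of work treats nonlinearities that are not Lipschitz but stay bounded at zero. We mention \cite{Lions,Serra}, and above all the continuous Steiner symmetrization of Brock \cite{B95,B00}, which yields a \emph{local symmetry} of finite energy solutions (the definition is recalled in Section \ref{notations}).

In our setting both approaches meet an obstruction at $\partial\Omega$:
\begin{itemize}
\item[-] without \eqref{onesided}, the comparison principle in small domains is not available to start the moving planes;
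\item[-] $|\nabla u|^2$ and $g(u)$ need not be integrable, so the equation cannot be tested with a rearrangement of $u$.
\end{itemize}

Our result is the following. For $\nu\in S^{N-1}$ we write $T_0^\nu=\{x\cdot\nu=0\}$ and $\Omega_0^\nu=\{x\in\Omega: x\cdot\nu<0\}$.

\begin{thm}\label{main}
Let $\Omega$ be a bounded $C^2$ domain, convex in the $\nu$-direction and symmetric with respect to $T_0^\nu$. Let $g\in C((0,\infty))$ satisfy one of $(H_0)$, $(H_1)$, $(H_2)$, and let $u\in C(\overline\Omega)$ solve \eqref{problem}.
\begin{itemize}
\item[(a)] The function $u$ is locally symmetric in the direction $\nu$.
\item[(b)] If $g$ is locally Lipschitz in $(0,\infty)$, then $u$ is symmetric with respect to $T_0^\nu$ and $\frac{\partial u}{\partial\nu}>0$ in $\Omega_0^\nu$. In particular, if $\Omega$ is a ball, $u$ is radial and $\frac{\partial u}{\partial r}<0$ for $r\ne0$.
\item[(c)] If $\Omega$ is a ball and $g\ge0$, then $u$ is radial and radially non-increasing. If $g>0$, then $\frac{\partial u}{\partial r}<0$ for $r\neq0$.
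\end{itemize}
\end{thm}

Since $g\geq0$ implies $(H_0)$, part (c) holds for \emph{every} nonnegative continuous function on $(0,\infty)$. For merely continuous $g$, part (a) cannot be upgraded to true symmetry: there are non-radial solutions in a ball with $g$ H\"older continuous and changing sign, see \cite{GNN,B00}.

\begin{rem}
We do not know whether Theorem \ref{main} holds with no condition at all at zero. By Lemma \ref{necessary} below, there are no solutions unless $\Gamma$ is bounded from below near zero. What remains open is the case in which $\int_0^1g^+=\int_0^1g^-=\infty$ and $\Gamma$, although bounded from below, oscillates too much for $(H_1)$ and $(H_2)$. An example is $g(s)=s^{-1}\sin\log s$.
\end{rem}

The proof is organized in three steps.
\begin{itemize}
\item[(i)] In Section \ref{criterion} we symmetrize only the part of $u$ above a positive level $s$. The error is an explicit flux $F(s)$ through $\{u=s\}$, and if $u$ is not locally symmetric then $F$ stays above a positive constant as $s\to0$. Truncations of this kind were used in \cite{B16,CWZ}, where $|\nabla u|$ is prescribed at the boundary, and in \cite{DER}, for entire solutions of finite energy. Here we have neither piece of information, and the main work is to show that the flux vanishes in the limit.
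\item[(ii)] In Section \ref{gradient} we prove a bound $|\nabla u|\le p(u)$ of Modica type \cite{Mo}, by the two-point method of Andrews and Xiong \cite{AX}.
\item[(iii)] We estimate the flux in Section \ref{weak} under $(H_1)$, by a blow-up argument and a Pohozaev identity. We do so in Section \ref{strong} under $(H_2)$, by a Caccioppoli inequality for a monotone envelope of $u$. All the estimates depend on $g$ only through its primitive, which is why oscillations of $g$ do no harm.
\end{itemize}
Theorem \ref{main} is then deduced in Section \ref{conclusion}.

\section{Notations}\label{notations}

We take $\nu=e_1$ and write $x=(x_1,x')$. Then
\[
\Omega=\{(x_1,x') : x'\in\omega,\ |x_1|<\ell(x')\}
\]
for some open set $\omega\subset\R^{N-1}$ and some function $0<\ell\le R$. We extend $u$ by zero and set $M=\max u$. Since $\Delta u$ is continuous in $\Omega$, we have $u\in W^{2,q}_{loc}(\Omega)$ for all $q<\infty$, and $u\in C^1(\Omega)$. We shall use that a function with continuous distributional Laplacian has nonpositive Laplacian at a local maximum.

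Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\overline\Omega$. It is even in $x_1$ and non-increasing in $|x_1|$. We fix $d_0>0$ such that $d$ is $C^2$ in $\{d\le d_0\}$ and $\Omega$ has an exterior ball of radius $d_0$ at each boundary point. We also fix $\Lambda\ge1/d_0$ with $\|D^2d\|\le\Lambda$ in $\{d\le d_0\}$, and we set $K=N\Lambda$.

A pair $(s,x')\in(0,M)\times\omega$ is called \emph{regular} if $s$ is not a critical value of $u(\cdot,x')$. By the one-dimensional Sard lemma almost every pair is regular. For a regular pair,
\[
E(s,x')=\{x_1: u(x_1,x')>s\}=\bigcup_j\,(a_j,b_j)
\]
is a finite union of intervals with disjoint closures, and $\partial_1u(a_j)>0>\partial_1u(b_j)$. Here and below we omit the argument $x'$. We put $m_j=(a_j+b_j)/2$. For Borel functions $\psi\ge0$ the area formula gives
\begin{equation}\label{area}
\int_\Omega\psi\,|\partial_1u|\,dx=\int_0^M\!\!\int_\omega\sum_j\big(\psi(a_j)+\psi(b_j)\big)\,dx'\,ds .
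\end{equation}
Hence, for $\psi\in C(\Omega)$, the function
\[
F_\psi(s)=\int_\omega\sum_j m_j\big(\psi(a_j)-\psi(b_j)\big)\,dx'
\]
is locally integrable in $(0,M]$. We set $Q=|\nabla u|^2$, and we call $F=F_Q$ the \emph{flux}.

Finally we recall Brock's definition \cite{B00}. Let $y\in\Omega$ with $\partial_1u(y)>0$, and let $\tilde y=(\tilde y_1,y')$ be the first point with $\tilde y_1>y_1$ and $u(\tilde y)=u(y)$. The function $u$ is \emph{locally symmetric in the direction $e_1$} if, for every such $y$,
\[
\partial_1u(\tilde y)=-\partial_1u(y),\qquad \partial_iu(\tilde y)=\partial_iu(y)\quad (i\ge2).
\]

\section{A symmetry criterion}\label{criterion}

We denote by $E^t$ and $w^t$, $t\ge0$, the continuous Steiner symmetrization in $x_1$ of a set and of a nonnegative function. We need the following results of Brock \cite{B95,B00}, which are also collected in \cite[Section 2]{CWZ}.
\begin{itemize}
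\item[(B1)] On subsets of $\R$, the map $E\mapsto E^t$ preserves measure and inclusions. It translates an interval with midpoint $m$ to the one with midpoint $me^{-t}$. In $\R^N$ it acts on each line parallel to $e_1$. Moreover $\{w^t>s\}=\{w>s\}^t$, and $\Phi(w)^t=\Phi(w^t)$ for $\Phi$ continuous and non-decreasing with $\Phi(0)=0$.
\item[(B2)] If $w$ is Lipschitz with compact support, so is $w^t$, and $\int|\nabla w^t|^2\le\int|\nabla w|^2$.
\item[(B3)] \cite[Theorem 6.2]{B00} If in addition $w$ is $C^1$ in $\{0<w<\sup w\}$ and $\int|\nabla w|^2-\int|\nabla w^t|^2=o(t)$ as $t\to0$, then $w$ is locally symmetric in the direction $e_1$.
\item[(B4)] \cite[Theorem 6.1]{B00} If $w$ is locally symmetric in every direction, then the set $\{0<w<\sup w,\ \nabla w\ne0\}$ is a countable union of disjoint open annuli $\{r_k<|x-z_k|<R_k\}$, $r_k\geq0$. In each of them $w$ is a function of $|x-z_k|$ with negative derivative.
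\end{itemize}

\begin{lem}\label{variation}
Let $\chi\in C^1([0,\infty))$ be non-decreasing and equal to zero near $0$, and let $\psi\in C(\Omega)$. Then $\chi(u)$ and all the $\chi(u^t)$ are supported in one compact subset of $\Omega$, and
\[
\lim_{t\to0}\frac1t\int_\Omega\big(\chi(u^t)-\chi(u)\big)\psi\,dx=\int_0^M\chi'(s)F_\psi(s)\,ds .
\]
\end{lem}

\begin{proof}
Let $\chi=0$ in $[0,s_*]$, $s_*>0$. The set $\mathcal K=\{(\tau x_1,x'): u(x)\ge s_*,\ |\tau|\le1\}$ is a compact subset of $\Omega$ whose sections are centered intervals. By (B1) it contains $\{u^t>s_*\}$. Writing $E=E(s,x')$, we have
\[
\int_\Omega\big(\chi(u^t)-\chi(u)\big)\psi\,dx=\int_0^M\chi'(s)\int_\omega\Big(\int_{E^t}\psi\,dx_1-\int_E\psi\,dx_1\Big)dx'\,ds .
\]
Fix a regular pair, and let $n$ be the number of intervals of $E$. By (B1), $E^t$ has the same measure as $E$ and contains all the intervals $(a_j,b_j)^t$. Hence $|E^t\triangle E|\le2nRt$ for all $t$. For small $t$ these intervals are disjoint, so they fill $E^t$ up to a null set. Thus the inner bracket, divided by $t$, tends to $\sum_jm_j(\psi(a_j)-\psi(b_j))$ and is bounded by $2nR\max_{\mathcal K}|\psi|$. Since $n\chi'(s)$ is integrable by \eqref{area}, dominated convergence applies.
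\end{proof}

\begin{prop}\label{flux}
If $u$ is not locally symmetric in the direction $e_1$, then there exist $c,s_1>0$ such that $F(s)\ge c$ for almost every $s\in(0,s_1)$.
\end{prop}

\begin{proof}
For some $s_1\in(0,M)$ the function $(u-s_1)^+$ is not locally symmetric. By (B2) and (B3) there is $c>0$ such that
\[
\mathcal D(t):=\int|\nabla(u-s_1)^+|^2-\int|\nabla(u^t-s_1)^+|^2\ge ct
\]
along a sequence $t\to0$. Let $\chi$ be as in Lemma \ref{variation}, with $\chi=1$ in $[s_1,\infty)$. Applying (B2) to $\int_0^{\min(u,s_1)}\sqrt\chi$ we get
\[
\int\chi(u)|\nabla u|^2-\int\chi(u^t)|\nabla u^t|^2\ge \mathcal D(t).
\]
Let $\Phi(s)=\int_0^s\chi$. The function $\Phi(u^t)-\Phi(u)$ is Lipschitz with compact support in $\Omega$, so we may use it as a test function. Since $2\nabla u\cdot\nabla u^t\le|\nabla u|^2+|\nabla u^t|^2$,
\begin{align*}
\int g(u)\big(\Phi(u^t)-\Phi(u)\big)&=\int\chi(u^t)\nabla u\cdot\nabla u^t-\int\chi(u)|\nabla u|^2\\
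&\le-\frac12\mathcal D(t)+\frac12\int\big(\chi(u^t)-\chi(u)\big)Q .
\end{align*}
We have $F_{g(u)}=0$, because $u(a_j)=u(b_j)$. By Lemma \ref{variation} the left-hand side is therefore $o(t)$, and we obtain $c\le\int\chi'F\,ds$. This holds whenever $\chi'$ is a continuous probability density with compact support in $(0,s_1)$, and the claim follows.
\end{proof}

\section{A gradient bound}\label{gradient}

Let $p>0$ be a $C^1$ function on an interval, let $V'=1/p$, and set $v=V(u)$. Then $\Delta v=-g(u)/p(u)-p'(u)|\nabla v|^2$ is continuous, and
\begin{equation}\label{profile}
\Delta v=-\frac{g+pp'}{p}(u)\qquad\text{at the points where }|\nabla v|=1 .
\end{equation}
To build suitable functions $p$ we shall use, for $\eps>0$, the $C^1$ function
\[
\vartheta_\eps(y)=\frac{y^2}{2\eps}\quad(0\le y\le\eps),\qquad \vartheta_\eps(y)=y-\frac\eps2\quad(y\ge\eps).
\]
The first lemma is a version of a necessary condition that is well known for regular nonlinearities, see \cite{DS}.

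\begin{lem}\label{necessary}
If \eqref{problem} has a solution, then $\Gamma$ is bounded from below in $(0,M]$. In that case $(H_0)$ implies $(H_1)$ or $(H_2)$.
\end{lem}

\begin{proof}
Suppose not, so that $\Psi(s)=s-\Gamma(s)$ is unbounded from above near $0$. Take a regular value $c>\max_{[M/2,M]}\Psi$, and let $s_1$ be the largest point of $(0,M]$ where $\Psi=c$. Then $\Psi'(s_1)<0$ and $\Psi<c$ in $(s_1,M]$. For small $\eps$ we have $\Psi'<0$ at all points of $(s_1,M]$ where $c-\Psi\le\eps$. Hence $p=\sqrt{2\vartheta_\eps(c-\Psi)}$ satisfies
\[
pp'\le-\Psi'=-1-g\quad\text{in }(s_1,M],\qquad p(s)=O(s-s_1).
\]
Thus $v=-\int_u^M1/p$ tends to $-\infty$ as $u\to s_1$, and $v-x_1$ has a maximum in the open set $\{u>s_1\}$. At that point $|\nabla v|=1$, so $\Delta v>0$ by \eqref{profile}. This is a contradiction.

Now assume $(H_0)$. If $g^+$ is integrable in $(0,1)$, then so is $g^-$ by what we have just proved. So in all cases $\Gamma$ is the sum of the non-increasing function $\int_s^1g^+$ and of a function with a finite limit at $0$. This gives $(H_1)$ or $(H_2)$.
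\end{proof}

Fix $A>0$ with $A+\Gamma\ge1$ in $(0,M]$. The problem
\[
y'=-(K+s)\sqrt{2(A+\Gamma(s)+y)},\qquad y(M)=0,
\]
has a solution $y\ge0$ in the whole of $(0,M]$, since the right-hand side is sublinear in $y$. From now on we set
\[
p=\sqrt{2(A+\Gamma+y)},\qquad V(s)=\int_0^s\frac{d\tau}{p(\tau)},\qquad v=V(u)\in C(\overline\Omega).
\]
Note that
\begin{equation}\label{ode}
g+pp'=-(K+s)\,p .
\end{equation}
By \eqref{profile}, $\Delta v=K+u$ wherever $|\nabla v|=1$.

\begin{prop}\label{modica}
We have $v\le d$, and $|v(x)-v(z)|\le|x-z|$ for all $x,z\in\overline\Omega$. In particular $|\nabla u|\le p(u)$ in $\Omega$.
\end{prop}

\begin{proof}
Suppose that $v-d$ has a positive maximum, at $x_0\in\Omega$. Let $B_{d_0}(\bar x)$ be the exterior ball at a boundary point nearest to $x_0$. Then $d(x)\le|x-\bar x|-d_0$ in $\Omega$, with equality at $x_0$. So $v-|x-\bar x|$ has a maximum at $x_0$. There $|\nabla v|=1$ and $K+u=\Delta v\le(N-1)/d_0<K$, which is absurd.

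Suppose now that $v(z)-v(x)-|x-z|$ has a positive maximum over $\overline\Omega\times\overline\Omega$, at $(x,z)$. Then $u(z)>u(x)$, so $z\in\Omega$ and $z\neq x$. Also $x\in\Omega$, because $v(z)\le d(z)$. It follows that $|\nabla v(x)|=|\nabla v(z)|=1$. The function $h\mapsto v(z+h)-v(x+h)$ has a maximum at $h=0$. Hence $K+u(z)=\Delta v(z)\le\Delta v(x)=K+u(x)$, again a contradiction.
\end{proof}

\section{The flux under $(H_1)$}\label{weak}

In this section we assume $(H_1)$ and set $G(s)=\Gamma(0^+)-\Gamma(s)$. Thus $G'=g$ and $G(0^+)=0$. Since $\Gamma$ is bounded, so are $y$ and $p$. By Proposition \ref{modica},
\[
|\nabla u|\le L\qquad\text{and}\qquad u\le Ld
\]
for some constant $L$. The stress tensor
\[
\mathcal T=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2-G(u)\Big)I
\]
is bounded and divergence free in $\Omega$.

We begin with a compactness lemma in which only the primitives of the nonlinearities are small. It relies on the $P$-function of \cite{Mo}.

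\begin{lem}\label{compact}
Let $D\subset\R^N$ be open, let $G_k\in C^1((0,\infty))$, and let $u_k$ be positive continuous solutions of $-\Delta u_k=G_k'(u_k)$ in $D$. Assume that $|\nabla u_k|\le L$, that $|G_k(u_k)|\le\theta_k$ with $0<\theta_k\to0$, and that $u_k\to h$ locally uniformly. Then $h$ is harmonic and $\nabla u_k\to\nabla h$ in $L^2_{loc}(D)$. Moreover $\limsup_k|\nabla u_k(x)|\le|\nabla h(x)|$ for every $x\in D$.
\end{lem}

\begin{proof}
We drop the index $k$, and set $Q=|\nabla u|^2$ and $P=\frac12Q+G(u)$. Then $\nabla P=D^2u\,\nabla u-\Delta u\,\nabla u$. By mollification, $\Delta P=|D^2u|^2-(\Delta u)^2$ in distributions, so $P\in W^{2,q}_{loc}$ for all $q<\infty$.

Where $\nabla u\ne0$, let $n=\nabla u/|\nabla u|$ and write $D^2u\,n=\alpha n+\beta$ with $\beta\perp n$. Let $B$ be the restriction of the quadratic form $D^2u$ to $n^\perp$, and let $\tau$ be its trace. Then $\Delta u=\alpha+\tau$, and
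\begin{gather*}
\nabla P=\sqrt Q\,(\beta-\tau n),\qquad \nabla Q=2\sqrt Q\,(\alpha n+\beta),\qquad |\nabla n|^2=\frac{|\beta|^2+|B|^2}{Q},\\
\Delta P=2|\beta|^2+|B|^2-2\alpha\tau-\tau^2 .
\end{gather*}
It follows that $\dv(\nabla P/Q)=(|B|^2-\tau^2)/Q$.

Let $c>\theta$ and $\varphi=(P-c)^+$. In $\{P\geq c\}$ we have $Q\ge2(P-\theta)>2\varphi$. So the field $Z=\varphi\nabla P/Q$, extended by zero, is in $W^{1,q}_{loc}$, and in $\{P>c\}$
\begin{equation}\label{divZ}
\dv Z\ge\frac12(|\beta|^2+\tau^2)+\frac\varphi Q|B|^2,\qquad |Z|\le\frac L2(|\beta|^2+\tau^2)^{1/2}.
\end{equation}
Take $c=2\theta$. In $\{P>3\theta\}$ we have $\frac43P\le Q\le\frac83P$ and $\varphi/Q\ge\frac18$. Testing \eqref{divZ} with $\eta^2$, where $\eta\in C_c^\infty(D)$, we get
\[
\int_{\{P>3\theta\}}\eta^2\big(|\beta|^2+\tau^2+|B|^2\big)\le CL^2\int|\nabla\eta|^2 .
\]
Hence the fields $Y=\big(\sqrt{2P^+}-\sqrt{6\theta}\big)^+n$ are bounded in $H^1_{loc}(D)$, uniformly in $k$. Since $|Y-\nabla u|\le C\sqrt\theta$, we deduce that $\nabla u_k\to\nabla h$ in $L^2_{loc}$ and that $h\in H^2_{loc}$. Passing to the limit in the stress tensors, we find
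\[
0=\dv\Big(\nabla h\otimes\nabla h-\frac12|\nabla h|^2I\Big)=\Delta h\,\nabla h .
\]
As $D^2h=0$ a.e.\ in $\{\nabla h=0\}$, the function $h$ is harmonic.

Finally, fix $x\in D$ and $c>\frac12|\nabla h(x)|^2$. Take a ball $B_{2r}(x)\Subset D$ in which $\frac12|\nabla h|^2<c$. Then $\varphi_k=(P_k-c)^+\to0$ in $L^q(B_{2r}(x))$ for all $q<\infty$. For large $k$ we have $Q_k\ge c$ in $\{P_k>c\}$, and \eqref{divZ} gives
\[
\dv\Big(\frac{\nabla(\varphi_k^2)}{\max(Q_k,c)}\Big)\ge0 .
\]
These operators are uniformly elliptic, with constants independent of $k$. By the local maximum principle \cite[Theorem 8.17]{GT}, $\varphi_k(x)\to0$. This proves the last assertion.
\end{proof}

\begin{lem}\label{blowup}
Let $\varrho=u/d$. Then:
\begin{itemize}
\item[(i)] $|\nabla u(x)|\le\varrho(x)+o(1)$, uniformly as $d(x)\to0$;
\item[(ii)] $\varrho(x_k)-\varrho(y_k)\to0$ whenever $d(x_k)\to0$ and the ratios $d(y_k)/d(x_k)$, $d(x_k)/d(y_k)$, $|x_k-y_k|/d(x_k)$ are bounded;
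\item[(iii)] $\int_{\{r<d<2r\}}|\nabla u-\varrho\nabla d|^2\,dx=o(r)$ as $r\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z_k\in\partial\Omega$ and $r_k\to0$. Set $u_k(y)=u(z_k+r_kO_ky)/r_k$, where the orthogonal map $O_k$ sends $e_N$ to the inner normal at $z_k$. The rescaled distance functions tend to $y_N$ in $C^1_{loc}(\{y_N>0\})$. Lemma \ref{compact} applies, with $G_k(s)=G(r_ks)$, in every $D\Subset\{y_N>0\}$. So a subsequence of $u_k$ converges to a harmonic function $h$ in the half-space, with $0\le h\le Ly_N$. By odd reflection and Liouville's theorem, $h=ay_N$ for some $a\ge0$. Along this subsequence the rescaled $\varrho$ tends to $a$ locally uniformly, $\nabla u_k\to ae_N$ in $L^2_{loc}$, and $\limsup|\nabla u_k(e_N)|\le a$.

Taking $r_k=d(x_k)$, and $z_k$ nearest to $x_k$, we obtain (i) and (ii). We also obtain that the integral in (iii), restricted to $B_{3r}(z)$, is $o(r^N)$ uniformly in $z\in\partial\Omega$. Since $O(r^{1-N})$ such balls cover $\{d<2r\}$, (iii) follows.
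\end{proof}

\begin{prop}\label{fluxH1}
Under $(H_1)$, $\operatorname*{ess\,lim\,sup}_{s\to0}F(s)\le0$.
\end{prop}

\begin{proof}
We compute $J=\int_\Omega\mathcal T_{11}\,dx$ in two ways. Both use the identity
\begin{equation}\label{poho}
\int_\Omega\eta\,\mathcal T_{11}\,dx=-\int_\Omega x_1\,\mathcal Te_1\cdot\nabla\eta\,dx ,
\end{equation}
valid for Lipschitz functions $\eta$ with compact support in $\Omega$.

First take $\eta=\chi(u)$, with $\chi$ smooth and zero near $0$. We have $\mathcal Te_1\cdot\nabla u=(\frac12Q+G(u))\,\partial_1u$. Since $\chi$ is arbitrary, \eqref{area} shows that for a.e.\ $s$
\[
\int_\omega\sum_j\big(b_jQ(b_j)-a_jQ(a_j)\big)dx'=2\int_{\{u>s\}}\big(\mathcal T_{11}-G(s)\big)dx=2J+o(1)
\]
as $s\to0$. Writing $m_j=a_j+\frac12(b_j-a_j)=b_j-\frac12(b_j-a_j)$, we get
\begin{equation}\label{first}
F(s)=\int_\omega\sum_j\frac{b_j-a_j}{2}\big(Q(a_j)+Q(b_j)\big)dx'-2J+o(1).
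\end{equation}

Next take $\eta=\min\{(d/r-1)^+,1\}$. For $z\in\partial\Omega$ let $\mathbf n(z)$ be the outer normal, and set $\varrho_r(z)=\varrho(z-r\mathbf n(z))$. By Lemma \ref{blowup}(iii), we may replace $\mathcal Te_1\cdot\nabla d$ by $\frac12\varrho^2\partial_1d$ in \eqref{poho}, with an error $o(1)$ as $r\to0$. By Lemma \ref{blowup}(ii) we then get
\[
2J=\int_{\partial\Omega}\varrho_r^2\,z_1\mathbf n_1\,d\sigma+o(1).
\]
By Sard's lemma, for a.e.\ $x'$ the line $\R\times\{x'\}$ meets $\partial\Omega$ only transversally. Such a line meets $\partial\Omega$ exactly at $z^\pm=(\pm\ell(x'),x')$ if $x'\in\omega$, and misses it otherwise. The area formula gives
\begin{equation}\label{second}
2J=\int_\omega\ell\,\big(\varrho_r(z^-)^2+\varrho_r(z^+)^2\big)dx'+o(1).
\end{equation}

We use \eqref{second} with $r=s$, and we let $s\to0$ along any sequence outside an exceptional null set. Fix $x'\in\omega$ such that the line is transversal and all the pairs $(s,x')$ are regular. Let $(a,b)$ be the interval of $E(s,x')$ that contains $0$. Then $a\to-\ell$ and $b\to\ell$, so the total length of the other intervals tends to zero. We claim that
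\begin{equation}\label{inner}
\limsup\big(Q(a)-\varrho_s(z^-)^2\big)\le0 .
\end{equation}
We may assume that $\varrho(a)=s/d(a)$ has a limit $\varrho_0\in[0,L]$. By Lemma \ref{blowup}(i), $\limsup Q(a)\le\varrho_0^2$, which is enough if $\varrho_0=0$. If $\varrho_0>0$, then $d(a)$ is comparable to $s$, and $a+\ell\le Cd(a)$ by transversality. So $\varrho_s(z^-)\to\varrho_0$ by Lemma \ref{blowup}(ii), and \eqref{inner} follows. The same holds for $b$ and $z^+$.

Therefore the difference between the integrands of \eqref{first} and \eqref{second} has nonpositive upper limit for a.e.\ $x'$. It is bounded from above by $2RL^2$, so Fatou's lemma concludes the proof.
\end{proof}

\section{The flux under $(H_2)$}\label{strong}

In this section we assume $(H_2)$. Since $A+\Gamma\ge1$ and $y$ is decreasing, we have
\begin{equation}\label{quasi}
p(0^+)=\infty,\qquad p(s')\le Cp(s)\quad\text{for }0<s\le s'\le M .
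\end{equation}
We set $\xi=d-v$. By Proposition \ref{modica}, $\xi\ge0$.

\begin{lem}\label{barrier}
There is a continuous function $\delta\ge0$, defined for small $s>0$, such that $\xi\le\delta(u)$ where $u$ is small, and
\[
p(s)\delta(s)=o(V(s)),\qquad p(s)^2\delta(s)\to0\qquad\text{as }s\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{quasi} and dominated convergence, $\int_s^Mp=o(p(s))$. Hence the function $\Psi(s)=\Gamma(s)-K\int_s^Mp$ satisfies
\[
0\le\tfrac12p^2-\Psi=o(p),\qquad \Psi(0^+)=+\infty,\qquad \Psi'=Kp-g .
\]
Let $c>0$ be a large regular value of $\Psi$, and let $s_1$ be the smallest point where $\Psi=c$. Then $\Psi>c$ in $(0,s_1)$ and $\Psi'(s_1)<0$. For $c$ large we also have $\{u\le s_1\}\cap\overline\Omega\subset\{d<d_0\}$. Choose $\eps$ so small that $\Psi'<0$ at all points of $(0,s_1)$ where $\Psi-c\le\eps$, and set $\tilde p=\sqrt{2\vartheta_\eps(\Psi-c)}$. In $(0,s_1)$ we have
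\[
\tilde p\le p,\qquad g+\tilde p\tilde p'\ge g+\Psi'\ge K\tilde p,\qquad \tilde p(s)=O(s_1-s).
\]
So $\tilde V(s)=\int_0^s1/\tilde p$ tends to $+\infty$ as $s\to s_1$.

If $\tilde V(u)-d$ were negative somewhere in $\{0<u<s_1\}$, it would have a minimum in this set. At that point $|\nabla\tilde V(u)|=1$ and $\Delta\tilde V(u)\ge\Delta d>-K$, in contradiction with \eqref{profile}. Hence $\xi\le\delta(u)$ in $\{u<s_1\}$, with $\delta=\tilde V-V$.

Near zero, $p^2-\tilde p^2=o(p)$, so $1/\tilde p-1/p=o(p^{-2})$. By \eqref{quasi} we get $\delta(s)=o(V(s)/p(s))$, and also $p(s)V(s)\le Cs$. The lemma follows.
\end{proof}

The lemma says that the level sets of $u$ are very close to those of $d$. We need the same for the gradients, but we have no bound on $g(u)$ and so no Schauder or $W^{2,q}$ estimate. We use instead an infimum over translations, in the spirit of \cite{Caf}. It is a monotone supersolution, so the equation can be tested with its normal derivative.

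\begin{prop}\label{energy}
As $r\to0$,
\[
\int_{\{r<d<4r\}}p(u)^2|\nabla\xi|^2\,dx=o(r).
\]
\end{prop}

\begin{proof}
Fix $z\in\partial\Omega$, and let $e=\nabla d(z)$ and $\mathcal C=\{h\in\R^N:h\cdot e\ge|h|/2\}$. Choose $r_0>0$ such that $d<d_0$ and $|\nabla d-e|\le\frac14$ in $\overline\Omega\cap B_{4r_0}(z)$. In this set
\begin{equation}\label{cone}
\nabla d\in\mathcal C,\qquad h\cdot\nabla d\ge|h|/4\quad\text{for all }h\in\mathcal C .
\end{equation}
By compactness of $\partial\Omega$, it suffices to estimate the integral in $B_{r_0}(z)$.

\emph{Step 1: the envelope.} In $D=\Omega\cap B_{2r_0}(z)\cap\{d<d_1\}$, with $d_1$ small, set
\[
u_*(x)=\min\{u(x+h): h\in\mathcal C,\ |h|\le r_0\}.
\]
By \eqref{cone}, these points $x+h$ lie in $\Omega$, and $d(x+h)\ge d(x)+|h|/4$. So $u_*$ is locally Lipschitz and $0<u_*\le u$. If $d_1$ is small, every minimizer satisfies $|h|<r_0/2$. Since $\mathcal C$ is a convex cone, $u_*$ is then non-decreasing along each direction of $\mathcal C$. Being a minimum of solutions, $u_*$ satisfies $-\Delta u_*\ge g(u_*)$ in the viscosity sense, and hence in distributions.

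Put $p_*=p(u_*)$, $v_*=V(u_*)$ and $\xi_*=d-v_*$. Then $|\nabla v_*|\le1$ by Proposition \ref{modica}. If $h$ is a minimizer at $x$, then $0\le\xi_*(x)\le\xi(x+h)\le\delta(u_*(x))$. Since $v_*\le d$, Lemma \ref{barrier} gives
\begin{equation}\label{small}
p_*\xi_*=o(d),\qquad p_*^2\xi_*=o(1),\qquad\text{uniformly as }d\to0 .
\end{equation}

\emph{Step 2: a Caccioppoli inequality.} Let $\varphi\ge0$ be Lipschitz with compact support in $D$, and let $X=\varphi\nabla d$. For a smooth function $U$,
\[
\int\Big(\frac12|\nabla U|^2I-\nabla U\otimes\nabla U\Big):DX=\int\Delta U\;X\cdot\nabla U .
\]
Let $U$ be a mollification of $u_*$. Then $X\cdot\nabla U\ge0$ by \eqref{cone}, and $-\Delta U$ is at least the mollification of $g(u_*)$. We pass to the limit, and we add the identity $\frac12\int p_*^2\dv X=-\int(pp')(u_*)\,X\cdot\nabla u_*$. With
\[
S=\frac12\big(p_*^2+|\nabla u_*|^2\big)I-\nabla u_*\otimes\nabla u_* ,
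\]
we obtain from \eqref{ode}
\[
\int S:DX\le\int(K+u_*)\,p_*\,X\cdot\nabla u_*\le C\int p_*^2\varphi .
\]
Since $|S|\le Cp_*^2$ and $D^2d$ is bounded, this gives
\begin{equation}\label{Sineq}
\int S\nabla d\cdot\nabla\varphi\le C\int p_*^2\varphi .
\end{equation}
Let $\mu=\nabla v_*\cdot\nabla d\in[0,1]$. Using $|\nabla\xi_*|^2=1+|\nabla v_*|^2-2\mu$, we compute
\[
S\nabla d=p_*^2\Big(\frac12|\nabla\xi_*|^2\,\nabla d+\mu\nabla\xi_*\Big),\qquad S\nabla d\cdot\nabla\xi_*=\frac{1+\mu}2\,p_*^2|\nabla\xi_*|^2 .
\]
In particular $|S\nabla d|\le2p_*^2|\nabla\xi_*|$. Taking $\varphi=\eta^2\xi_*$ in \eqref{Sineq} and using Young's inequality, we get
\[
\int\eta^2p_*^2|\nabla\xi_*|^2\le C\int\big(p_*^2\xi_*^2|\nabla\eta|^2+p_*^2\xi_*\eta^2\big).
\]
Choose $0\le\eta\le1$ with $|\nabla\eta|\le C/r$, equal to $1$ in $B_{r_0}(z)\cap\{r<d<4r\}$ and supported in $B_{2r_0}(z)\cap\{r/2<d<8r\}$. The support has measure $O(r)$, so the right-hand side is $o(r)$ by \eqref{small}.

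\emph{Step 3: back to $u$.} It remains to check that $p(u)|\nabla\xi|\le Cp_*|\nabla\xi_*|$ a.e.\ in $D$. In $\{u_*=u\}$ we have $p_*=p(u)$ and $\nabla\xi_*=\nabla\xi$ a.e. Let $x$ be a point of differentiability of $u_*$ with $u_*(x)<u(x)$, and let $h\ne0$ be a minimizer. For small $\tau>0$ we have $u_*(x+\tau h)\le u(x+h)=u_*(x)$. So $h\cdot\nabla v_*(x)\le0$, and $|\nabla\xi_*(x)|\ge\frac14$ by \eqref{cone}. On the other hand $|\nabla\xi|\le2$, and $p(u)\le Cp_*$ by \eqref{quasi}.
\end{proof}

The next lemma shows that an interval can be off center only if $\nabla\xi$ is large at one of its ends.

\begin{lem}\label{pairs}
Let $(s,x')$ be regular with $s$ small. Let $(a,b)$ be one of the intervals of $E(s,x')$, with midpoint $m$. Then
\[
m^2\sum_{x\in\{a,b\}}|\partial_1v(x)|\le C\sum_{x\in\{a,b\}}\frac{|\nabla\xi(x)|^2+\delta(s)}{|\partial_1v(x)|},
\]
where $C$ does not depend on $s$, $x'$ or the interval.
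\end{lem}

\begin{proof}
We bound $m^2\partial_1v(a)$; the argument for $b$ is symmetric. Write $\delta=\delta(s)$ and recall that $|m|\le R$. There is nothing to prove if $|\partial_1\xi(a)|\ge\frac12\partial_1v(a)$. Otherwise $\kappa=\partial_1d(a)$ satisfies $0<\partial_1v(a)\le2\kappa$, and in particular $a<0$. If $\kappa^2\le4\Lambda\delta$, then $\partial_1v(a)^2\le16\Lambda\delta$ and we are done. So let $\kappa^2>4\Lambda\delta$.

Consider the segment with ends $a$ and $-|b|$, and let $l$ be its length. On it $d$ is non-decreasing in $x_1$. By Lemma \ref{barrier} and the evenness of $d$, the values of $d$ at its ends lie in $[V(s),V(s)+\delta]$. Hence on this segment $d$ oscillates by at most $\delta$, and $|\partial_{11}d|\le\Lambda$. In particular $\partial_1d\ge\kappa/2$ at its points within distance $\kappa/(2\Lambda)$ from $a$. As $\kappa^2/(4\Lambda)>\delta$, we must have $l<\kappa/(2\Lambda)$. Therefore $\partial_1d\ge\kappa/2$ on the whole segment, and $l\kappa\le2\delta$.

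If $b\ge0$, then $|m|=l/2$, so $m^2\partial_1v(a)^2\le4\delta^2\le C\delta$. If $b<0$, then $\partial_1d(b)\ge\kappa/2$ while $\partial_1v(b)<0$. In this case
\[
|\partial_1\xi(b)|^2=\big(\partial_1d(b)+|\partial_1v(b)|\big)^2\ge2\kappa\,|\partial_1v(b)|\ge\partial_1v(a)\,|\partial_1v(b)| .
\]
In both cases the claim follows.
\end{proof}

\begin{prop}\label{fluxH2}
Under $(H_2)$, $\operatorname*{ess\,lim\,inf}_{s\to0}|F(s)|=0$.
\end{prop}

\begin{proof}
Since $u(a_j)=u(b_j)$, we may replace $Q$ by $Q-p(u)^2$ in the definition of $F$. Near the boundary,
\[
|Q-p(u)^2|=p(u)^2\big(1-|\nabla v|^2\big)\le2p(u)^2|\nabla\xi| .
\]
We use $2|m||\nabla\xi|\le m^2|\partial_1v|+|\nabla\xi|^2/|\partial_1v|$ and Lemma \ref{pairs}. For a.e.\ small $s$ this gives
\[
|F(s)|\le Cp(s)^2\int_\omega\sum_j\sum_{x\in\{a_j,b_j\}}\frac{|\nabla\xi(x)|^2+\delta(s)}{|\partial_1v(x)|}\,dx' .
\]
Now integrate over $I_r=\{s:r<V(s)<2r\}$ with respect to $ds/p(s)$. Since $\partial_1u=p(u)\partial_1v$, formula \eqref{area} yields
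\[
\int_{I_r}|F(s)|\frac{ds}{p(s)}\le C\int_{\{r<v<2r\}}p(u)^2\big(|\nabla\xi|^2+\delta(u)\big)dx .
\]
For small $r$, Lemma \ref{barrier} gives $\{r<v<2r\}\subset\{r<d<4r\}$. So the right-hand side is $o(r)$, by Proposition \ref{energy} and Lemma \ref{barrier}. Since $\int_{I_r}ds/p=r$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

\emph{Part (a).} By Lemma \ref{necessary} we may assume $(H_1)$ or $(H_2)$. If $u$ were not locally symmetric in the direction $e_1$, Proposition \ref{flux} would contradict Proposition \ref{fluxH1} or Proposition \ref{fluxH2}.

\emph{Part (b).} Let $y$ be any point with $\partial_1u(y)>0$; such points exist. By (a), $\partial_1u(\tilde y)<0$. By the implicit function theorem, for $x$ near $y$ we have $\tilde x=(\zeta(x),x')$ with $\zeta$ of class $C^1$. Differentiating $u(\zeta(x),x')=u(x)$ and using (a) at $x$, we get $\nabla\zeta=-e_1$. Thus $\zeta(x)=2\lambda-x_1$ for some $\lambda$ with $y_1<\lambda$ and $|\lambda|<\ell(y')$. In other words
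\[
w(x)=u(x)-u(2\lambda-x_1,x')
\]
vanishes near $y$.

In the intersection of $\Omega$ with its reflection across $\{x_1=\lambda\}$, the function $w$ solves $\Delta w+c(x)w=0$ with $c$ locally bounded. By unique continuation, $w=0$ in the component that contains $y$. In particular $w=0$ on the segment
\[
\{(x_1,y'): |x_1|<\ell(y'),\ |2\lambda-x_1|<\ell(y')\}.
\]
If $\lambda\ne0$, one end of this segment lies on $\partial\Omega$ and its reflection lies in $\Omega$. This is impossible, since $u>0$ in $\Omega$. Hence $\lambda=0$, and $u$ is even in $x_1$ because $\Omega$ is connected.

We have also shown that $y_1<0$ whenever $\partial_1u(y)>0$. By evenness, $\partial_1u\ge0$ in $\Omega_0^{e_1}$. The function $\partial_1u$ solves a linear equation $\Delta\partial_1u+c(x)\partial_1u=0$ with $c$ locally bounded. It does not vanish identically on any segment $(-\ell(x'),0)\times\{x'\}$. By the strong maximum principle, $\partial_1u>0$ in $\Omega_0^{e_1}$. In a ball this applies to every direction.

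\emph{Part (c).} By (a), $u$ is locally symmetric in every direction. Let $\mathcal A=\{r_k<|x-z_k|<R_k\}$ be one of the annuli given by (B4); there is at least one. Suppose that a point $x$ of its outer sphere lies in $\Omega$. Then $0<u(x)<M$ and $x$ belongs to none of the annuli, so $\nabla u(x)=0$. But $u$ is superharmonic and $u>u(x)$ in $\mathcal A$, so this contradicts Hopf's lemma.

Hence $B_{R_k}(z_k)=\Omega$, and $\mathcal A$ is the only annulus. In $\{|x-z_k|\le r_k\}$ the gradient vanishes, so $u$ is constant there. Thus $u$ is radial and non-increasing. If $g>0$, then $u$ cannot be constant in an open set, and so $r_k=0$. \qed

\begin{thebibliography}{99}

\bibitem{AX} B. Andrews, C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019), 1151--1197.

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

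\bibitem{B95} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995), 25--48.

\bibitem{B00} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{B16} F. Brock, \emph{Symmetry for a general class of overdetermined elliptic problems}, NoDEA 23 (2016); arXiv:1512.05126.

\bibitem{Caf} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. II. Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. 42 (1989), 55--78.

\bibitem{CES} A. Canino, F. Esposito, B. Sciunzi, \emph{On the H\"opf boundary lemma for singular semilinear elliptic equations}, J. Differential Equations 266 (2019), 5488--5499.

\bibitem{CGS} A. Canino, M. Grandinetti, B. Sciunzi, \emph{Symmetry of solutions of some semilinear elliptic equations with singular nonlinearities}, J. Differential Equations 255 (2013), 4437--4447.

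\bibitem{CMS} A. Canino, L. Montoro, B. Sciunzi, \emph{The moving plane method for singular semilinear elliptic problems}, Nonlinear Anal. 156 (2017), 61--69.

\bibitem{CWZ} D. Cao, J. Wei, W. Zhan, \emph{Symmetry in Serrin-type overdetermined problems}, arXiv:2506.02423.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz, L. Tartar, \emph{On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{DS} E. N. Dancer, K. Schmitt, \emph{On positive solutions of semilinear elliptic equations}, Proc. Amer. Math. Soc. 101 (1987), 445--452.

\bibitem{DER} F. De Regibus, F. Esposito, D. Ruiz, \emph{Rigidity results for finite energy solutions to the stationary 2D Euler equations}, arXiv:2505.04542.

\bibitem{EFS} F. Esposito, A. Farina, B. Sciunzi, \emph{Qualitative properties of singular solutions to semilinear elliptic problems}, J. Differential Equations 265 (2018), 1962--1983.

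\bibitem{ES} F. Esposito, B. Sciunzi, \emph{On the H\"opf boundary lemma for quasilinear problems involving singular nonlinearities and applications}, J. Funct. Anal. 278 (2020), 108346.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{LM} A. C. Lazer, P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{Lions} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981), 267--272.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

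\bibitem{Serra} J. Serra, \emph{Radial symmetry of solutions to diffusion equations with discontinuous nonlinearities}, J. Differential Equations 254 (2013), 1893--1902.

\bibitem{Tr} A. Trombetta, \emph{A note on symmetry of solutions for a class of singular semilinear elliptic problems}, Adv. Nonlinear Stud. 16 (2016), 499--507.

\end{thebibliography}

\end{document}
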